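\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Bell Violation with Ballistic Electrons and an Arbitrarily Noisy Coulomb Coupler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two ballistic electrons can violate Bell's inequality after crossing any nontrivial Coulomb coupler, however weak it is and however much it disturbs their wave packets. A coupler which acts only when both electrons are inside it is described by a complex overlap $\gamma$. For detection efficiencies $\eta_1,\eta_2$, we prove that a CHSH violation is possible if and only if $1/\eta_1+1/\eta_2<2+|1-\gamma|^2/(2-2\,{\rm Re}\,\gamma)$. Seven gates suffice, and with ideal detectors they give the largest possible violation up to a constant factor. With identical couplers in series the Bell parameter approaches $2\sqrt2$ for any distribution of nonzero Coulomb phases, using a number of couplers which is asymptotically optimal within a factor of three.
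\end{abstract}
\maketitle

Quantum information processing in semiconductors requires entanglement which can be produced on demand and then verified. Electrons flying along quantum wires are natural candidates for this task, since they can be emitted and detected one at a time \cite{review} and their Coulomb interaction is strong enough to be seen for a single pair \cite{wang}. The same interaction, however, is a source of decoherence. The phase acquired by two electrons depends on their distance, which is never sharply defined. Their wave packets therefore keep a record of the encounter, and the entanglement between their paths is degraded. It is thus important to know how good the interaction has to be for a test of the Bell-CHSH inequality \cite{bell,chsh}.

Such a test was proposed by Ionicioiu, Zanardi and Rossi \cite{izr}. They described the Coulomb coupler by a sharp phase $\alpha$ and found numerically that their network gives a violation for $\alpha\in(\pi/2,3\pi/2)$. Kang and Lee \cite{kang} showed that, with optimized measurements, every sharp nonzero phase suffices. Hardy-type tests with coupled interferometers have also been studied \cite{braun,etezad}; Braun and Choi \cite{braun} found a tolerance to fluctuations of about one radian, or to losses of about $15\%$. The work closest to ours is that of Vyshnevyy {\it et al.}~\cite{vysh}, who included the deformation of the wave packets. For two electrons and symmetric input beam splitters, they found that the violation disappears above a critical packet width, even with optimal measurements.

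In this Letter we show that this limit can be removed altogether. With suitably unbalanced beam splitters, every coupler which has any effect on the qubits gives a violation. More precisely, we find the exact detection efficiency needed for an arbitrary coupler, Eq.~(\ref{main}), and the largest violation up to a constant factor, Eq.~(\ref{size}). We then show how a chain of noisy couplers approaches the quantum bound $2\sqrt2$ \cite{tsirelson} at a nearly optimal rate, Eqs.~(\ref{chain}) and (\ref{lower}).

We first recall the hardware of Ref.~\cite{izr}. Each qubit is one electron shared between two wires, the {\bf 0}-rail and the {\bf 1}-rail. Tunable beam splitters and phase shifters $P_\varphi={\rm diag}(1,e^{i\varphi})$ give all single-qubit gates. In the Coulomb coupler the two {\bf 1}-rails run close to each other, ideally producing the gate $P^C_\varphi={\rm diag}(1,1,1,e^{i\varphi})$.

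We now drop the assumption of a sharp phase. Let $\ket\chi$ be the state of all the other degrees of freedom, such as the positions of the electrons along the wires or the phonons. A mixed state, due for example to timing jitter, is included by purification. The most general coupler which leaves the electrons on their rails, and acts only when both are present, is
\be
\ket{ab}\ket\chi\to
\begin{cases}
\ket{ab}\ket\chi, & ab\ne11,\\
\ket{11}\,W\ket\chi, & ab=11,
\end{cases}
\label{model}
\ee
where $W$ is an arbitrary unitary operator. Single-qubit gates and detectors are assumed insensitive to $\ket\chi$. After tracing out the other degrees of freedom, the elements $\bra{11}\rho\ket{ab}$, $ab\ne11$, of the two-qubit density matrix are multiplied by
\be
\gamma=\bra\chi W\ket\chi=\int e^{i\varphi}\,d\mu(\varphi),
\ee
where $\mu$ is the distribution of the eigenphases of $W$ in the state $\ket\chi$. The ideal coupler has $\gamma=e^{i\alpha}$, and $\gamma=0$ means that the encounter is perfectly recorded. The two-electron model of Ref.~\cite{vysh} is of this form. Experimentally, $|\gamma|$ and $\arg\gamma$ are the visibility and the shift of the fringes of one electron when the other is sent along its {\bf 1}-rail.

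For $\gamma\ne1$ it is convenient to define
\be
R=2-2\,{\rm Re}\,\gamma,\qquad D=|1-\gamma|^2,\qquad w=D/R,
\ee
and $\kappa=1-|\gamma|^2=R-D$, so that $0<w\le1$. For $\gamma=1$ we put $w=0$. The number $1-(1-\gamma)/w$ has squared modulus $1-R/w+D/w^2=1$; calling it $e^{i\beta}$, we have
\be
\gamma=(1-w)+w\,e^{i\beta}.
\label{split}
\ee
Hence any coupler acts on the qubits as if it applied $P^C_\beta$ with probability $w$ and did nothing otherwise.

We turn to the Bell test. The qubits enter the coupler in a separable state. At the output each side chooses one of two measurements with outcomes $\pm1$. Electron $i$ is detected with probability $\eta_i>0$, independently of everything else. No run is discarded: a missed electron is assigned an outcome by a local rule. In terms of the correlation functions $E_{jk}$, local hidden-variable theories obey
\be
S=E_{00}+E_{01}+E_{10}-E_{11}\le2 .
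\label{chsh}
\ee
Our first question is: {\em Which couplers can violate this inequality?} The answer is that {\em an input state and measurements with $S>2$ exist if and only if}
\be
\frac1{\eta_1}+\frac1{\eta_2}<2+w .
\label{main}
\ee
{\em In particular, with ideal detectors every $\gamma\ne1$ gives a violation.}

Let us show that (\ref{main}) is sufficient. Two beam splitters prepare each qubit in the state $\ket s=\sqrt q\,\ket0+\sqrt p\,\ket1$, with $q=1-p$. After the coupler we have
\be
\ket\Psi=\ket s\ket s\ket\chi+p\,\ket{11}(W-1)\ket\chi .
\label{psi}
\ee
On each side a phase shifter and a beam splitter direct a chosen state to the detector. For the settings 0 and 1 we choose, respectively,
\begin{align}
\bra d&=\sqrt p\,\bra0-\sqrt q\,\bra1,\nonumber\\
\bra e&=\sqrt\tau\,\Big[\sqrt{p/q}\;(y-1)\bra0+\bra1\Big],
\label{settings}
\end{align}
where $y=\sqrt{1-\gamma}$ is the principal root and $\tau=q/(q+p|y-1|^2)$. The state $\ket d$ is the dark port of the uncoupled interferometer, as in Hardy's argument \cite{hardy}. The state $\ket e$ is adapted to the noise, so as to cancel the coherent part of the coincidence amplitude. Indeed, from $\langle d|s\rangle=0$, $\langle e|s\rangle=\sqrt{p\tau}\,y$ and $\langle e|1\rangle=\sqrt\tau$ we obtain
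\begin{align}
\bra d_1\ket\Psi&=-p\sqrt q\,\ket1_2\,(W-1)\ket\chi,\nonumber\\
\bra e_1\bra e_2\ket\Psi&=p\tau\,(W-\gamma)\ket\chi .
\end{align}
The squared norms of $(W-1)\ket\chi$ and $(W-\gamma)\ket\chi$ are $R$ and $\kappa$. Before losses, the single and joint probabilities are therefore
\begin{align}
P_d&=p^2qR, & P_{dd}&=p^2q^2R,\nonumber\\
P_{de}=P_{ed}&=p^2q\tau R, & P_{ee}&=p^2\tau^2\kappa .
\label{probs}
\end{align}
We count a click as $+1$ and its absence as $-1$. Then $S=2+4I$, with
\be
I=\eta_1\eta_2(P_{dd}+P_{de}+P_{ed}-P_{ee})-(\eta_1+\eta_2)P_d .
\label{ch}
\ee
For $p\to0$ both $q$ and $\tau$ tend to one. Since $3R-\kappa=R(2+w)$,
\be
\lim_{p\to0}\frac I{p^2}=\eta_1\eta_2R\left(2+w-\frac1{\eta_1}-\frac1{\eta_2}\right).
\ee
Thus (\ref{main}) implies $S>2$ for all sufficiently small $p>0$. The network has seven gates, including those needed to choose the two settings independently.

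To see that (\ref{main}) is necessary, note that by (\ref{split}) any separable input leads to an output of the form
\be
\rho=(1-w)\rho_{\rm sep}+w\sum_j\pi_j\ket{\psi_j}\bra{\psi_j},
\label{mix}
\ee
with $\rho_{\rm sep}$ separable and $\sum_j\pi_j=1$. We shall use only this property. Let $\lambda_j\le1/2$ be the smaller eigenvalue of the reduced state of $\ket{\psi_j}$, and put $\Lambda=w\sum_j\pi_j\lambda_j$. The Bloch vectors of $\ket{\psi_j}$ have length $1-2\lambda_j$, so those of $\rho$ have length at most $1-2\Lambda$. The concurrence $C$ \cite{wootters} is convex, vanishes on separable states, and equals $2\sqrt{\lambda_j(1-\lambda_j)}$ on $\ket{\psi_j}$. Hence
\be
C(\rho)\le2w\sum_j\pi_j\sqrt{\lambda_j}\le2\sqrt{w\Lambda}.
\ee
Any two-qubit state obeys $S\le2\sqrt{1+C^2}$ for ideal detectors \cite{vw}. The runs in which both electrons are detected thus contribute at most $2+4w\Lambda$.

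Since $S$ is affine in each observable, it is enough to consider the extremal ones, $\pm1$ and ${\bf n}\cdot\boldsymbol\sigma$, and deterministic outcomes for missed electrons. If one observable is $\pm1$, that side has only one nontrivial measurement and no violation is possible. Otherwise, let $A_0,A_1$ be the observables of one side, and $b_0,b_1=\pm1$ the outcomes assigned when the other electron is missed. These runs contribute $\langle A_0\rangle(b_0+b_1)+\langle A_1\rangle(b_0-b_1)\le2(1-2\Lambda)$. Runs with no detection contribute at most 2. Adding the cases with their probabilities, we find
\begin{align}
S&\le\eta_1\eta_2(2+4w\Lambda)+2(1-2\Lambda)(\eta_1+\eta_2-2\eta_1\eta_2)\nonumber\\
&\quad+2(1-\eta_1)(1-\eta_2)\nonumber\\
&=2+4\Lambda\,\eta_1\eta_2\left(2+w-\frac1{\eta_1}-\frac1{\eta_2}\right).
\label{nec}
\end{align}
This completes the proof of (\ref{main}).

For equal detectors the critical efficiency is $2/(2+w)$. A sharp phase has $w=1$, and we recover Eberhard's value $2/3$ \cite{eberhard,larsson} and its asymmetric version \cite{cabello}; related bounds in terms of the concurrence are given in Ref.~\cite{dilley}. A completely incoherent coupler, $\gamma=0$, still works for efficiencies above $4/5$. If the interaction is scaled to zero, $w$ tends to $\langle\varphi\rangle^2/\langle\varphi^2\rangle$, so that only the {\it relative} spread of the phase matters.

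As an example, in the two-electron model of Ref.~\cite{vysh} the phase is, up to a sign, $\alpha(1+|x|/a)e^{-|x|/a}$. Here $x$ is the distance between the electrons and $a$ sets the length of the coupler. For $\alpha=\pi$ and Lorentzian packets of width $\xi$, the violation found there ends at $\xi/a\approx0.87$. This phase lies in $(0,\pi]$ for every $x$, so $\gamma\ne1$, and the settings (\ref{settings}) give a violation for every finite width.

We next ask {\em how large the violation can be.} Let $S_{\max}$ be the maximum over all separable inputs and all measurements, with ideal detectors. We shall prove that
\be
\frac{12}{(3+w)^4}\,w^2D\;\le\;S_{\max}-2\;\le\;\frac{32}{27}\,w^2D .
\label{size}
\ee
The two sides differ by less than a factor 26 for all $\gamma\neq1$.

For the lower bound we use the same network. We have $|y|\le\sqrt2$ and $|\arg y|<\pi/4$, so that $|y-1|^2\le1+|y|^2-\sqrt2\,|y|\le1$ and $q\le\tau\le1$. Equations (\ref{probs}) and (\ref{ch}) give
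\be
I/p^2=q^2R-2qR(1-\tau)-\kappa\tau^2 .
\ee
This is concave in $\tau$, so it suffices to check the two endpoints. We choose
\be
p=\frac w{3+w}.
\label{pchoice}
\ee
At $\tau=q$ we get $q^2D-2pqR=3D/(3+w)^2$. At $\tau=1$ we get $D-(1-q^2)R\ge D-2pR=D(1+w)/(3+w)$, which is larger. Hence $I\ge3p^2D/(3+w)^2$, as required.

For the upper bound we may take, by convexity, a pure product input. Its amplitudes $\sqrt{q_i},\sqrt{p_i}$ can be taken real, since phase shifters commute with the coupler. Put $z_i=q_i-p_i$, $x_i=2\sqrt{p_iq_i}$ and $\sigma_\pm=\sigma_x\pm i\sigma_y$. The output correlations are
\begin{align}
\langle\sigma_z\sigma_z\rangle&=z_1z_2, & \langle\sigma_z\sigma_+\rangle&=x_2(q_1-\gamma p_1),\nonumber\\
\langle\sigma_+\sigma_-\rangle&=x_1x_2, & \langle\sigma_+\sigma_z\rangle&=x_1(q_2-\gamma p_2),\nonumber\\
\langle\sigma_+\sigma_+\rangle&=\gamma x_1x_2 . &&
\end{align}
Using $|q_i-\gamma p_i|^2=z_i^2+p_iq_iR-p_i^2\kappa$, we obtain for $F=\sum_{j,k=x,y,z}\langle\sigma_j\sigma_k\rangle^2$
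\be
F=1+8Dp_1p_2q_1q_2-4\kappa\,p_1p_2(p_1q_2+q_1p_2).
\ee
The maximum of $S$ over spin measurements is twice the square root of the sum of the two largest squared singular values of the matrix $\langle\sigma_j\sigma_k\rangle$ \cite{horodecki}. A violation therefore satisfies $2<S\le2\sqrt F\le1+F$. Let $r=\sqrt{p_1p_2}$ and $m=\sqrt{q_1q_2}$. Then $p_1q_2+q_1p_2\ge2rm$ and $m\le1-r$, so that, whenever $S>2$,
\be
S-2\le8r^2m\,(Dm-\kappa r)\le8Dr^2\left(1-\frac rw\right).
\label{upper}
\ee
The maximum of the last expression, at $r=2w/3$, gives (\ref{size}).

Equation (\ref{upper}) also explains the limit met in earlier schemes. A violation requires $\sqrt{p_1p_2}<w$. Symmetric input splitters thus fail, whatever is measured, if $w\le1/2$, that is, in the whole disk $|\gamma-1/2|\le1/2$. For $\gamma=0$, which belongs to this disk, Eq.~(\ref{probs}) with $p=1/5$ gives instead $S=2+28/625$.

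According to (\ref{size}), a poor coupler necessarily gives a small violation. We now show that this can be overcome by placing several couplers in series, separated by single-qubit gates. We assume that each coupler applies the same $W$ and that $W$ commutes with the free propagation. This is the case for identical couplers and equal path lengths if the dispersion is linear and the phase depends only on the distance between the electrons, as in the example above. The network then acts as if all couplers were $P^C_\varphi$, with a common but unknown $\varphi$ drawn from $\mu$.

Fix $\varphi_0\in(0,\pi)$ and define $\zeta\ge\varphi_0/2$ by $\cosh\zeta=1/\cos(\varphi_0/2)$. We shall construct {\em a network with $3k$ couplers, independent of $\mu$, for which}
\be
S\ge2\sqrt2-\frac{3\sqrt2}{\cosh^2k\zeta}
\label{chain}
\ee
{\em for every $\mu$ supported in $[\varphi_0,2\pi-\varphi_0]$,} with ideal detectors. Composite two-qubit gates are known to correct errors around a nominal phase \cite{jones,ivanov}. Here no nominal value is needed. We use the Chebyshev filter of fixed-point search \cite{yoder} and the polynomial methods of quantum signal processing \cite{low,motlagh}, giving the steps for completeness.

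Let $T_k$ be the Chebyshev polynomial of degree $k$ and
\be
Q(\varphi)=1-\frac{T_k^2\big(\cosh\zeta\,\cos(\varphi/2)\big)}{\cosh^2k\zeta}.
\ee
Since $T_k^2$ is even, $Q$ is a trigonometric polynomial of degree $k$ in $\varphi$. It satisfies $0\le Q\le1$ and $Q(0)=0$, while $Q\ge1-1/\cosh^2k\zeta$ on $[\varphi_0,2\pi-\varphi_0]$. Moreover, $Q(\varphi)\to1$ as $k\to\infty$ for every $\varphi\in(0,2\pi)$.

Choose two qubit states $\ket{b_0},\ket{b_1}$ with real amplitudes. The real vector $\ket c=(1-Q)\ket{b_0}+Q\ket{b_1}$ has norm at most one. By the Fej\'er-Riesz theorem, the nonnegative trigonometric polynomial $1-\langle c|c\rangle$, of degree at most $2k$, equals $|h|^2$ for some $h=\sum_{j=-k}^kh_je^{ij\varphi}$. Then
\be
\ket{u(\varphi)}=\ket c+i\,({\rm Re}\,h)\ket0+i\,({\rm Im}\,h)\ket1
\ee
is normalized, $\ket{u(0)}=\ket{b_0}$, and $e^{ik\varphi}\ket{u(\varphi)}$ is a polynomial of degree at most $2k$ in $e^{i\varphi}$.

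Any normalized vector polynomial $\ket{f}=\sum_{j=0}^n e^{ij\varphi}\ket{f_j}$ can be produced with $n$ phase shifters. Indeed, for $n\ge1$ the highest harmonic of $\langle f|f\rangle=1$ gives $\langle f_0|f_n\rangle=0$. There is thus a unitary $U$ with $U^\dagger\ket{f_0}\propto\ket0$ and $U^\dagger\ket{f_n}\propto\ket1$, and $P_\varphi^{-1}U^\dagger\ket f$ is a normalized polynomial of degree at most $n-1$. By induction,
\be
e^{ik\varphi}\ket{u(\varphi)}=U_{2k}P_\varphi U_{2k-1}\cdots U_1P_\varphi U_0\ket1 ,
\label{seq}
\ee
with single-qubit gates $U_j$ independent of $\varphi$.

The network has two stages and starts from $\ket s\ket1$. In the first stage we flip qubit 1, apply $k$ couplers, and flip it back. This gives its $\ket0$ component the reference phase $e^{ik\varphi}$. In the second stage we apply $U_0,\dots,U_{2k}$ to qubit 2, with one coupler between consecutive gates. If qubit 1 is in $\ket1$, qubit 2 undergoes the sequence (\ref{seq}). If it is in $\ket0$, qubit 2 undergoes the same sequence with $\varphi=0$. The output is
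\be
e^{ik\varphi}\Big[\sqrt q\,\ket0\ket{b_0}+\sqrt p\,\ket1\ket{u(\varphi)}\Big],
\label{out}
\ee
in which the random factor $e^{ik\varphi}$ has become a global phase.

Take $p=1/2$, $\ket{b_0}=\ket0$ and $\ket{b_1}=\ket1$. Then $\langle\sigma_x\sigma_x\rangle={\rm Re}\,\langle1|u\rangle=Q$ and $\langle\sigma_z\sigma_z\rangle=|\langle1|u\rangle|^2\ge Q^2$. Measuring $\sigma_z,\sigma_x$ on qubit 1 and $(\sigma_z\pm\sigma_x)/\sqrt2$ on qubit 2 gives
\be
S(\varphi)\ge\sqrt2\,(Q+Q^2)\ge2\sqrt2-3\sqrt2\,(1-Q).
\label{sphi}
\ee
Averaging over $\mu$ proves (\ref{chain}). For $\varphi_0=\pi/2$, for instance, nine couplers give $S>2.74$ however the phase fluctuates within the window of Ref.~\cite{izr}.

No network can do much better. {\em If a network with $n$ couplers guarantees $S\ge2\sqrt2-\epsilon$ for all $\varphi\in[\varphi_0,2\pi-\varphi_0]$, then}
\be
\epsilon\ge\frac{2\sqrt2-2}{\cosh^2n\zeta}.
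\label{lower}
\ee
We follow the polynomial method of Ref.~\cite{beals}. The output amplitudes are polynomials of degree at most $n$ in $e^{i\varphi}$. Hence $g=2\sqrt2-[S(\varphi)+S(-\varphi)]/2$ is a polynomial of degree at most $n$ in $\cos\varphi$. For $-1\le\cos\varphi\le\cos\varphi_0$ we have $0\le g\le\epsilon$. At $\varphi=0$ the electrons do not interact, so $g\ge2\sqrt2-2$ there. The affine map of $[-1,\cos\varphi_0]$ onto $[-1,1]$ sends $\cos\varphi=1$ to $\cosh2\zeta$. A real polynomial of degree at most $n$ which is bounded by one on $[-1,1]$ cannot exceed $T_n$ to the right of this interval \cite{rivlin}. Applying this to $2g/\epsilon-1$ gives $2(2\sqrt2-2)/\epsilon-1\le\cosh2n\zeta$, which is (\ref{lower}). As $\epsilon\to0$, at least $\ln(1/\epsilon)/2\zeta$ couplers are thus needed to leading order, and our network uses three times this number.

The same construction settles the case of an arbitrary $\mu$. Let $w_\infty$ be the probability that $\varphi\ne0$ (mod $2\pi$). {\em If any number of couplers may be used, a violation is possible if and only if (\ref{main}) holds with $w_\infty$ in place of $w$. With ideal detectors, $2\sqrt2$ can be approached if and only if $w_\infty=1$.} Indeed, the runs with $\varphi=0$ leave the qubits separable, so the output of any network has the form (\ref{mix}) with weight $w_\infty$. Necessity follows from (\ref{nec}) and from $C\le w_\infty$.

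Conversely, take $\ket{b_0}=\ket s$ and $\ket{b_1}=\sigma_z\ket s$ in (\ref{out}). As $k\to\infty$, $\ket{u(\varphi)}\to\ket{b_1}$ for every $\varphi\ne0$. By dominated convergence the averaged state tends to the output of a single coupler with $\gamma=1-2w_\infty$, for which $w=w_\infty$. Under the stated condition the settings (\ref{settings}) therefore give a violation at some finite $k$. If $w_\infty=1$, the average of (\ref{sphi}) tends to $2\sqrt2$ in the same way. In the two-electron example above $w_\infty=1$, so both $2\sqrt2$ and Eberhard's efficiency can be approached for any packet width.

In a real device there is also noise which (\ref{model}) does not describe. Suppose that, in the seven-gate network with the choice (\ref{pchoice}) and ideal detectors, the coherences of the two qubits are reduced by further factors $V_1,V_2$, and let $V=V_1V_2$. This is equivalent to dephasing at least one qubit completely with probability $1-V$. In such runs each dark-port probability is at most $2p$, and $P_{ee}\le q(1-\tau)+p\tau\le2p$, so that $I\ge-6p$. The violation thus survives whenever
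\be
\frac{1-V}V<\frac{wD}{2(3+w)^3}.
\ee
This sufficient condition is demanding for poor couplers: our results remove the requirements on the interaction, but not those on the interferometers. We have not treated backscattering, the self-interaction with the Fermi sea considered in Ref.~\cite{vysh}, or noise which changes from one coupler of a chain to the next. Finally, the critical efficiency is approached for $p\to0$, where the violation is small and many runs are needed.

In conclusion, we have found the exact condition under which a noisy Coulomb coupler can violate the Bell-CHSH inequality. With ideal detectors it requires only that the coupler have some effect on the qubits, so that neither synchronization nor narrow wave packets are necessary in principle. The single parameter $w$ fixes both the critical detection efficiency and the scale on which the input beam splitters must be unbalanced. When the phase is nonzero and the same in each coupler, a chain of couplers recovers the maximal violation at a nearly optimal cost.

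\begin{thebibliography}{99}
\bibitem{review} C. B\"auerle {\it et al.}, Rep. Prog. Phys. {\bf 81}, 056503 (2018).
\bibitem{wang} J. Wang {\it et al.}, Nat. Nanotechnol. {\bf 18}, 721 (2023); arXiv:2210.03452.
\bibitem{bell} J. S. Bell, Physics {\bf 1}, 195 (1964).
\bibitem{chsh} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. {\bf 23}, 880 (1969).
\bibitem{izr} R. Ionicioiu, P. Zanardi, and F. Rossi, Phys. Rev. A {\bf 63}, 050101(R) (2001); quant-ph/0009026.
\bibitem{kang} K. Kang and K. H. Lee, arXiv:0707.1170.
\bibitem{braun} D. Braun and M.-S. Choi, Phys. Rev. A {\bf 78}, 032114 (2008); arXiv:0808.0052.
\bibitem{etezad} S. Etezad-Razavi and L. Hardy, arXiv:2305.14241.
\bibitem{vysh} A. A. Vyshnevyy, A. V. Lebedev, G. B. Lesovik, and G. Blatter, Phys. Rev. B {\bf 87}, 165302 (2013); arXiv:1212.6924.
\bibitem{tsirelson} B. S. Cirel'son, Lett. Math. Phys. {\bf 4}, 93 (1980).
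\bibitem{hardy} L. Hardy, Phys. Rev. Lett. {\bf 68}, 2981 (1992); {\bf 71}, 1665 (1993).
\bibitem{wootters} W. K. Wootters, Phys. Rev. Lett. {\bf 80}, 2245 (1998).
\bibitem{vw} F. Verstraete and M. M. Wolf, Phys. Rev. Lett. {\bf 89}, 170401 (2002).
\bibitem{eberhard} P. H. Eberhard, Phys. Rev. A {\bf 47}, R747 (1993). The use of weakly entangled states to tolerate losses is due to this work.
\bibitem{larsson} J.-\AA. Larsson and J. Semitecolos, Phys. Rev. A {\bf 63}, 022117 (2001).
\bibitem{cabello} A. Cabello and J.-\AA. Larsson, Phys. Rev. Lett. {\bf 98}, 220402 (2007).
\bibitem{dilley} D. Dilley and E. Chitambar, arXiv:1803.07747.
\bibitem{horodecki} R. Horodecki, P. Horodecki, and M. Horodecki, Phys. Lett. A {\bf 200}, 340 (1995).
\bibitem{jones} J. A. Jones, Phys. Rev. A {\bf 67}, 012317 (2003).
\bibitem{ivanov} S. S. Ivanov and N. V. Vitanov, arXiv:1503.08788.
\bibitem{yoder} T. J. Yoder, G. H. Low, and I. L. Chuang, Phys. Rev. Lett. {\bf 113}, 210501 (2014).
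\bibitem{low} G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X {\bf 6}, 041067 (2016).
\bibitem{motlagh} D. Motlagh and N. Wiebe, PRX Quantum {\bf 5}, 020368 (2024).
\bibitem{beals} R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf, J. ACM {\bf 48}, 778 (2001).
\bibitem{rivlin} T. J. Rivlin, {\it Chebyshev Polynomials}, 2nd ed. (Wiley, New York, 1990).
\end{thebibliography}

\end{document}
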